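\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Allen-Cahn equation with transport noise]
{Convergence of the Allen-Cahn equation \\ with transport noise \\ to a stochastic Brakke flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify the sharp interface limit of the Allen-Cahn equation with white-in-time transport noise on a smooth bounded domain, in any dimension and past singularities. Along a subsequence, the diffused surface energy converges in law to a family of integral varifolds that satisfies an It\^o form of Brakke's inequality. The limit phase moves by stochastic mean curvature flow in the sense of distributions. The initial data need only have bounded energy and values between the wells, and no convergence of energies is assumed.
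\end{abstract}

\maketitle

\section{Introduction}

A phase boundary in a randomly stirred medium is moved both by surface tension and by the medium. We consider the following diffuse model, due to R\"oger and Weber \cite{RW}:
\begin{align}
du_\e &= \Big(\Delta u_\e-\frac{W'(u_\e)}{\e^2}\Big)dt-\sum_{k}\langle X_k,\nabla u_\e\rangle\circ d\beta^k \quad\mbox{in } \Omega\times(0,T], \label{ac}\\
\langle\nabla u_\e,\nu\rangle &=0\quad\mbox{on }\partial\Omega\times(0,T], \qquad u_\e(\cdot,0)=u_{\e,0}. \label{bc}
\end{align}
Here $\Omega\subset\R^n$ is a smooth bounded domain with outer normal $\nu$, $W$ is a double-well potential, the $X_k$ are vector fields, the $\beta^k$ are independent Brownian motions, and $\circ$ denotes the Stratonovich differential. The diffused surface energy is the measure
\[
\mu^t_\e:=\Big(\frac{\e|\nabla u_\e(\cdot,t)|^2}{2}+\frac{W(u_\e(\cdot,t))}{\e}\Big)\mathcal L^n\lfloor_\Omega .
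\]
Formally it concentrates, as $\e\to0$, on a hypersurface that meets $\partial\Omega$ orthogonally and has normal displacement
\begin{equation}\label{smcf}
h\,dt+\sum_k X_k^\perp\circ d\beta^k ,
\end{equation}
where $h$ is the mean curvature vector. R\"oger and Weber proved uniform energy bounds and tightness, and showed that the limits of $u_\e$ are phase indicator functions. They did not obtain a law of motion for the limit, and as far as we know this problem has remained open. The purpose of this paper is to derive \eqref{smcf} on an arbitrary time interval, both as a Brakke inequality and as an equation for the phase.

Without noise, convergence to Brakke's flow \cite{B} was proved by Ilmanen \cite{I}, and integrality by Tonegawa \cite{T}. The Neumann problem was treated by Mizuno and Tonegawa \cite{MT} on convex domains and by Kagaya \cite{K} on general ones. Transport fields that are integrable in time are allowed in \cite{LST,TT}; see \cite{LT} for recent progress on the coupling with the Navier-Stokes equations. White noise is outside the scope of these results, for two reasons.

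The first concerns the upper bound for the discrepancy $\e|\nabla u_\e|^2/2-W(u_\e)/\e$. Our starting point is the idea of \cite[Section 5]{K}. On a non-convex domain the discrepancy does not obey the maximum principle. Kagaya restores the principle by adding a small function of the distance to the boundary, at the price of a bound $\e^{-\lambda}$ with $\lambda<1$, which is still sufficient. The noise creates an obstruction of the same kind in the time variable. In coordinates moving with the medium, \eqref{ac} is the Allen-Cahn equation of a metric that is not differentiable in time. We add a second correction to Kagaya's: the gradient is measured in the average of this metric over a time interval of length $\e^2$. The resulting errors are positive powers of $\e$, and his argument absorbs them.

The second reason has no deterministic counterpart. The It\^o correction of the diffused energy does not converge to that of the area. It is larger by
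\begin{equation}\label{excess}
\frac12\sum_k\langle \nn,\nabla X_k\,\nn\rangle^2
\end{equation}
per unit of energy, where $\nn$ is the normal of the interface. This reflects the extra term in the second inner variation of the Allen-Cahn energy found by Le \cite{Le}. The usual lower bound of the dissipation by $\int|h|^2$ therefore does not give Brakke's inequality. We prove that the noise, by constantly stretching and compressing the transition layer, raises the dissipation by at least the amount \eqref{excess}. The proof uses perturbed test functions in the spirit of \cite{PSV}, and it applies at any multiplicity.

Other works on stochastic sharp interface limits mainly concern an additive forcing that is smoothed in time. See \cite{F,We} for the limit while the interface is smooth, \cite{LS2} for a level set approach, and \cite{XZ} for a recent result with nonlinear diffusion. Large deviations for \eqref{ac} are studied in \cite{HeR}. For stochastic mean curvature flow itself, Yip \cite{Y} proved tightness of a time-stepping scheme with transport noise, Lions and Souganidis \cite{LS1} introduced stochastic viscosity solutions, and martingale solutions for graphs were constructed in \cite{HRR,DHR}. Our theorems give global varifold solutions of \eqref{smcf} starting from any set of finite perimeter.

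Sections \ref{s:not} and \ref{s:main} contain the notation and the statements. We derive the It\^o formula in Section \ref{s:ito} and bound the discrepancy in Section \ref{s:dis}. Section \ref{s:static} treats a fixed time, and Section \ref{s:lim} constructs the limit. The lower bound for the dissipation is the subject of Section \ref{s:fd}, and the proofs are completed in Section \ref{s:proof}.

\section{Notations and basic definitions}\label{s:not}

\subsection{Basic notations}
Throughout, $n\ge2$, $B_r(x)$ is an open ball, and $\mu(\phi)=\int\phi\,d\mu$. Convergence of measures means weak convergence. A vector field $Z$ on $\Ob$ has Jacobian matrix $\nabla Z$, and it is called \emph{tangential} if $\langle Z,\nu\rangle=0$ on $\partial\Omega$. Integrals in $dx$ are over $\Omega$ unless stated otherwise.

\subsection{Varifolds and their variations}
We refer to \cite{A1,S} for varifolds. We identify a hyperplane with its unit normals $\pm\nn$, so that an $(n-1)$-varifold $V$ acts on continuous functions $\varphi(x,\nn)$ that are even in $\nn$. Its weight is $\|V\|$ and its first variation is
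\[
\delta V(Z)=\int \dv Z-\langle\nn,\nabla Z\,\nn\rangle\;dV .
\]
By Allard's theorem \cite[5.5]{A1}, $V$ is rectifiable if $\delta V$ is a Radon measure and $\|V\|$ has positive upper $(n-1)$-density $\|V\|$-a.e. A rectifiable varifold is determined by its weight, and it is integral if its density is an integer a.e.

For a smooth compactly supported vector field $X$ and a function $F(x,p)$, put
\[
\A_XF:=\langle X,\nabla_xF\rangle+F\dv X-\langle(\nabla X)^{T}p,\nabla_pF\rangle .
\]
If $\Gamma_\tau$ is the flow of $X$, then $\A_X^jF$ is the $j$-th derivative at $\tau=0$ of $F(\Gamma_\tau,\nabla\Gamma_\tau^{-T}p)\det\nabla\Gamma_\tau$. The Jacobian of $\Gamma_\tau$ on the hyperplane $\nn^\perp$ is $|\nabla\Gamma_\tau^{-T}\nn|\det\nabla\Gamma_\tau$. The variations of the weighted area along $X$ are therefore
\begin{equation}\label{var}
\delta^j_XV(\phi):=\frac{d^j}{d\tau^j}\Big|_{\tau=0}\|(\Gamma_\tau)_\#V\|(\phi)=\int\A_X^j\big(\phi|p|\big)(x,\nn)\,dV,\qquad j=1,2 .
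\end{equation}
Let $a_X(x,\nn):=\langle\nn,\nabla X(x)\,\nn\rangle$. Since $(|p|^2+1)/2=|p|+(|p|-1)^2/2$, we have at $|p|=1$
\begin{equation}\label{le}
\A_X\Big(\phi\frac{|p|^2+1}{2}\Big)=\A_X(\phi|p|),\qquad
\A_X^2\Big(\phi\frac{|p|^2+1}{2}\Big)=\A_X^2(\phi|p|)+\phi\, a_X^2 .
\end{equation}
For $X=X_k$ we write $\A_k$, $\delta_k^j$ and $a_k$.

\section{Assumptions and main results}\label{s:main}

\subsection{Assumptions and the solution}
Fix $T<\infty$, a bounded domain $\Omega$ with smooth boundary, and a sequence $\e_i\to0$. We assume the following.
\begin{itemize}
\item[(W1)] $W\in C^\infty(\R)$, $W(\pm1)=W'(\pm1)=0$, $W''(\pm1)>0$, and $W>0$ on $(-1,1)$.
\item[(W2)] For some $s_0\in(-1,1)$, $(s-s_0)W'(s)\le0$ on $[-1,1]$.
\item[(X)] The fields $X_k$, $k\in\mathbb N$, are smooth and supported in a fixed compact subset of $\Omega$, and $\sum_k\|X_k\|_{C^m}^2<\infty$ for every $m$.
\item[(U)] The data $u_{\e_i,0}\in C^\infty(\Ob)$ are deterministic and satisfy the Neumann condition, $|u_{\e_i,0}|\le1$, and $\sup_i\mu^0_{\e_i}(\Omega)<\infty$.
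\end{itemize}
Put $\Psi(s):=\int_{-1}^s\sqrt{2W}$ and $\sigma:=\Psi(1)$. By (W1), $\Psi$ is smooth on $[-1,1]$.

Let $\Phi_t$ solve $d\Phi_t=\sum_kX_k(\Phi_t)\circ d\beta^k$ with $\Phi_0={\rm id}$. By \cite[Section 4.6]{Ku} and Kolmogorov's criterion, the $\Phi_t$ are smooth diffeomorphisms of $\Ob$, equal to the identity near $\partial\Omega$, and
\[
\K:=\|\Phi\|_{C^{1/3}([0,T];C^4(\Ob))}+\sup_t\|\Phi_t^{-1}\|_{C^4(\Ob)}<\infty\quad\mbox{a.s.}
\]
As in \cite{RW}, the solution of \eqref{ac}--\eqref{bc} is $u_\e(\cdot,t)=v_\e(\Phi_t^{-1}(\cdot),t)$, where $v_\e$ solves, path by path,
\begin{equation}\label{veq}
\partial_tv_\e=\Delta_{g_t}v_\e-\e^{-2}W'(v_\e),\qquad g_t:=\nabla\Phi_t^T\nabla\Phi_t,
\end{equation}
with the conditions \eqref{bc}. Standard parabolic theory \cite{LSU} shows that $v_\e$ is adapted, belongs to $C([0,T];C^2(\Ob))$, and satisfies $|v_\e|\le1$. For $t>0$ all its spatial derivatives are $C^1$ in time. We use the notation
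\begin{gather*}
e_\e:=\frac{\e|\nabla u_\e|^2}2+\frac{W(u_\e)}\e,\qquad \xi_\e:=\frac{\e|\nabla u_\e|^2}2-\frac{W(u_\e)}\e,\qquad f_\e:=\Delta u_\e-\frac{W'(u_\e)}{\e^2},\\
E_\e:=\int e_\e\,dx,\qquad \cW_\e:=\int\e f_\e^2\,dx .
\end{gather*}
We also write $\nn_\e:=\nabla u_\e/|\nabla u_\e|$ where $\nabla u_\e\neq0$. The subscript $\e_i$ is shortened to $i$, and it is omitted in proofs when no confusion can arise.

\subsection{Main results}

\begin{thm}\label{main1}
Assume {\rm(W1), (W2), (X)} and {\rm(U)}. There are a subsequence and a probability space carrying
\begin{itemize}
\item copies $\beta_i$ of the driving noise,
\item a filtration $(\mathcal F_t)$ and independent $(\mathcal F_t)$-Brownian motions $\beta=(\beta^k)$,
\item an adapted, left-continuous family $(\mu^t)$ of Radon measures on $\Ob$, and an adapted process $\chi\in C([0,T];L^1(\Omega;\{0,1\}))$,
\end{itemize}
such that the solutions $u_i$ driven by $\beta_i$ satisfy the following almost surely.
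\begin{enumerate}
\item $\beta_i^k\to\beta^k$ uniformly for each $k$, and $u_i\to2\chi-1$ in $C([0,T];L^1(\Omega))$. Moreover $\mu_i^t\to\mu^t$ for $t=0$ and for all but countably many $t$, and $\sigma|\nabla\chi^t|\le\mu^t$ for all $t$.
\item $\int_0^T\int|\xi_i|\,dxdt\to0$.
\item For a.e.\ $t$, $\mu^t$ is the weight of a varifold $V^t$ with bounded first variation in $\R^n$, and $\sigma^{-1}V^t$ is integral. There is $h^t\in L^2(\mu^t;\R^n)$, normal to $V^t$ and zero on $\partial\Omega$, such that
\[
\delta V^t(Z)=-\int\langle h^t,Z\rangle\,d\mu^t\quad\mbox{for all tangential } Z\in C^1(\Ob;\R^n).
\]
\end{enumerate}
In addition, $\E\big[\sup_t\mu^t(\Ob)^2+\int_0^T\int|h^t|^2d\mu^tdt\big]<\infty$.
\end{thm}

The identity in (3) is the weak right angle condition. The next theorem gives the law of motion.

\begin{thm}\label{main2}
The limit in Theorem \ref{main1} has the following properties.
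\begin{itemize}
\item[(A1)] Let $\phi\in C^\infty(\Ob\times[0,T])$ be nonnegative with $\langle\nabla\phi,\nu\rangle=0$ on $\partial\Omega$. Almost surely, for all $0\le t_1<t_2\le T$,
\begin{equation}\label{brakke}
\begin{aligned}
\mu^t(\phi)\Big|_{t=t_1}^{t_2}\le{}&\int_{t_1}^{t_2}\!\!\int-\phi|h^t|^2+\langle\nabla\phi,h^t\rangle+\partial_t\phi\;d\mu^tdt\\
&+\sum_k\int_{t_1}^{t_2}\delta^1_kV^t(\phi)\,d\beta^k+\frac12\sum_k\int_{t_1}^{t_2}\delta_k^2V^t(\phi)\,dt .
\end{aligned}
\end{equation}
\item[(A2)] Let $\varphi\in C^\infty(\Ob)$. Almost surely, for all $0\le t_1<t_2\le T$,
\begin{equation}\label{phase}
\begin{aligned}
\int\varphi\chi^t\,dx\Big|_{t=t_1}^{t_2}={}&-\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,\langle h^t,d\nabla\chi^t\rangle\,dt
+\sum_k\int_{t_1}^{t_2}\!\!\int\chi^t\dv(\varphi X_k)\,dx\,d\beta^k\\
&+\frac12\sum_k\int_{t_1}^{t_2}\!\!\int\chi^t\dv\big(X_k\dv(\varphi X_k)\big)\,dxdt .
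\end{aligned}
\end{equation}
\end{itemize}
\end{thm}

The proof of (A1) rests on the following estimate. It shows that the diffused Willmore energy fails to converge to the Willmore energy wherever the noise strains the interface in the normal direction.

\begin{thm}\label{main3}
Almost surely, the measures $\e_if_i^2\,dxdt$ converge on $\Ob\times[0,T]$ to a measure $\D$, and
\[
\D\ge\Big(|h^t|^2+\frac12\sum_ka_k^2\Big)\,d\mu^tdt ,
\]
where $a_k$ is evaluated at the normal of $V^t$.
\end{thm}

\begin{rk}
{\rm For a classical solution of \eqref{smcf} with a right contact angle, It\^o's formula and \eqref{var} give \eqref{brakke} with equality. Thus \eqref{brakke} contains no error term. Equation \eqref{phase} is the It\^o form of
\[
d\chi+\langle h,\nabla\chi\rangle\,dt+\sum_k\langle X_k,\nabla\chi\rangle\circ d\beta^k=0 .
\]
It holds whatever the multiplicity of $V^t$, and it excludes the sudden loss of a phase that \eqref{brakke} alone would permit. We do not claim uniqueness or unit multiplicity, which is why the limit is a solution in the martingale sense.}
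\end{rk}

\begin{rk}
{\rm The indicator of any set of finite perimeter in $\Omega$ can occur as $\chi^0$. Indeed, a Modica-Mortola recovery sequence with values in $[-1,1]$ satisfies (U) after it is smoothed by the Neumann heat semigroup for a sufficiently short time.}
\end{rk}

\section{It\^o formula and energy estimate}\label{s:ito}

For a function $\eta$ on $\Ob\times[0,T]$ we write $\hat\eta(x,t):=\eta(\Phi_t^{-1}(x),t)$.

\begin{lem}\label{l:ito}
Let $F(x,t,s,p)$ be smooth, and let $\eta$ be an adapted random field with paths in $C^1(\Ob\times[0,T])$. Then on $(0,T]$
\begin{align*}
d\int\hat\eta F\,dx={}&\int\widehat{\partial_t\eta}\,F+\hat\eta\Big(\partial_tF+f\,\partial_sF+\langle\nabla f,\nabla_pF\rangle+\frac12\sum_k\A_k^2F\Big)dx\,dt\\
&+\sum_k\int\hat\eta\,\A_kF\,dx\,d\beta^k ,
\end{align*}
where all functions of $(x,t,s,p)$ are evaluated at $(x,t,u,\nabla u)$.
\end{lem}

\begin{proof}
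Put $P:=\nabla\Phi_t^{-T}\nabla v$ and $J:=\det\nabla\Phi_t$. The substitution $x=\Phi_t(y)$ turns the integral into $\int\eta\,F(\Phi_t,t,v,P)J\,dy$. For fixed $y$ we have $dv=f(\Phi_t)\,dt$ and
\[
dP=(\nabla f)(\Phi_t)\,dt-\sum_k\nabla X_k(\Phi_t)^TP\circ d\beta^k,\qquad dJ=\sum_kJ\dv X_k(\Phi_t)\circ d\beta^k .
\]
Hence the Stratonovich coefficient of $d\beta^k$ in $d(FJ)$ is $J\A_kF$, and the corresponding It\^o correction is $\frac12J\A_k^2F$. We multiply by $\eta$ and integrate in $y$. The stochastic Fubini theorem applies after stopping, because all integrands are continuous in $(y,t)$.
\end{proof}

We regard $e$ as a function of $(s,p)$ and take $\eta=1$ and $F=\phi e$, with $\phi$ smooth and deterministic. An integration by parts using \eqref{bc} gives
\begin{equation}\label{energy}
\begin{aligned}
d\mu_\e^t(\phi)={}&\int e\,\partial_t\phi-\e\phi f^2-\e f\langle\nabla u,\nabla\phi\rangle+\frac12\sum_k\A_k^2(\phi e)\;dx\,dt\\
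&+\sum_k\int\A_k(\phi e)\,dx\,d\beta^k .
\end{aligned}
\end{equation}
By continuity this holds on $[0,T]$. Note that
\begin{equation}\label{abound}
|\A_k^j(\phi e)|\le C\|\phi\|_{C^2}\|X_k\|_{C^2}^j\,e,\qquad j=1,2 .
\end{equation}
For $\phi=1$, the Burkholder-Davis-Gundy inequality and Gronwall's lemma now give, as in \cite{RW},
\begin{equation}\label{moment}
\sup_i\E\Big[\sup_{t\le T}E_i(t)^m+\Big(\int_0^T\cW_i\,dt\Big)^m\Big]<\infty\quad\mbox{for every }m\ge1 .
\end{equation}

\section{Upper bound for the discrepancy}\label{s:dis}

The estimate in this section is proved path by path.

\begin{pro}\label{p:dis}
For every $K<\infty$ there are $\Lambda<\infty$ and $\e_*>0$ such that, if $\K\le K$ and $\e<\e_*$, then
\begin{equation}\label{point}
\e|\nabla u_\e|+\e^2|\nabla^2u_\e|\le\Lambda,\qquad \xi_\e\le4\e^{-3/4}\qquad\mbox{on }\Ob\times[\e,T].
\end{equation}
\end{pro}

\begin{proof}
Constants depend on $K$, and $\e$ is small. On $\Omega_\e:=\e^{-1}\Omega$ put $w(y,\tau):=v_\e(\e y,\e^2\tau)$ and $\gamma_\tau(y):=g_{\e^2\tau}(\e y)$, so that $\partial_\tau w=\Delta_\gamma w-W'(w)$. The metric is Euclidean within unit distance of $\partial\Omega_\e$, and it is bounded in $C^{1/3}_\tau C^3_y$. Since $|w|\le1$, the interior and boundary parabolic estimates \cite{LSU} give
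\begin{equation}\label{schauder}
|\nabla w|+|\nabla^2w|+|\nabla^3w|\le C\quad\mbox{for }\tau\ge1 .
\end{equation}
This proves the first inequality.

For $\tau\ge1$ define the averaged metric $\bar\gamma_\tau:=\int_{\tau-1}^\tau\gamma_{\tau'}\,d\tau'$. It is $C^1$ in time, and
\[
\|\gamma_\tau-\bar\gamma_\tau\|_{C^2}+|\partial_\tau\bar\gamma|\le C\e^{2/3},\qquad|{\rm Ric}(\bar\gamma)|\le C\e^2 .
\]
From now on norms and derivatives refer to $\bar\gamma$. By \eqref{schauder},
\begin{equation}\label{weq}
\partial_\tau w=\Delta w-W'(w)+\rho,\qquad|\rho|+|\nabla\rho|\le C\e^{2/3}.
\end{equation}
Following \cite{K}, we set $\delta:=\e^{1/4}$ and
\[
P:=\frac{|\nabla w|^2}2-W(w)-G(w)+\e\phi,\qquad G(s):=\delta\Big(1-\frac{(s-s_0)^2}8\Big).
\]
Here $\phi:=C_1\psi({\rm dist}(\cdot,\partial\Omega_\e))$, where $\psi\ge0$ is smooth, $\psi(d)=d$ near $0$, and $\psi$ is constant on $[1,\infty)$. On $[-1,1]$ we have $\delta/2\le G\le\delta$, $G'W'\ge0$ and $G''=-\delta/4$.

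Differentiating the Neumann condition along $\partial\Omega_\e$ shows that $\partial_\nu|\nabla w|^2/2$ is the second fundamental form of $\partial\Omega_\e$ evaluated on $\nabla w$, up to sign. It is therefore at most $C\e$. Since $\partial_\nu\phi=-C_1$, we can fix $C_1$ so that
\begin{equation}\label{normal}
\partial_\nu P<0\quad\mbox{on }\partial\Omega_\e .
\end{equation}
Then $\|\phi\|_{C^2}\le C$. Bochner's formula, \eqref{schauder} and \eqref{weq} give
\begin{equation}\label{bochner}
(\partial_\tau-\Delta)P\le W'(W'+G')-|\nabla^2w|^2-\frac\delta4|\nabla w|^2+C\e^{2/3}.
\end{equation}

Choose $C_0\ge0$ with $P\le C_0$ at $\tau=1$. Suppose that the maximum of $P-C_0\exp(-\delta(\tau-1)/4)$ over $\Ob_\e\times[1,T/\e^2]$ exceeds $\delta$. By \eqref{normal}, it is attained at an interior point and at a time $\tau>1$. At this point
\begin{equation}\label{atmax}
\nabla P=0,\qquad(\partial_\tau-\Delta)P\ge-\frac\delta4C_0\exp\Big(-\frac{\delta(\tau-1)}4\Big)>-\frac\delta4P .
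\end{equation}
Since $G\ge\e\phi$, we also have $|\nabla w|^2\ge2P>2\delta$ there. The equation $\nabla P=0$ reads $\nabla^2w\,\nabla w=(W'+G')\nabla w-\e\nabla\phi$. Hence $|\nabla^2w|^2\ge(W'+G')^2-C\e\delta^{-1/2}$, and \eqref{bochner} yields
\[
(\partial_\tau-\Delta)P\le-G'(W'+G')-\frac\delta2P+C\e^{2/3}\le-\frac\delta4P .
\]
The last step uses $\delta P>\e^{1/2}$. This contradicts \eqref{atmax}.

Consequently $P\le2\delta$ for $\tau\ge1/\e$. Returning from $\bar\gamma$ to $\gamma$, we obtain $\e\xi_\e\le2\delta+\delta+C\e^{2/3}\le4\delta$ for $t\ge\e$.
\end{proof}

\section{Vanishing of the discrepancy and integrality}\label{s:static}

This section is deterministic and concerns a single time. Results of this type go back to \cite{HT,RS}. In particular, for $n=2,3$ the interior part of (1), (2) and (4) below follows from \cite{RS} without the bounds \eqref{point}. With these bounds there is a short proof in every dimension and up to the boundary, which we give. For $\psi\in C([-1,1])$ let
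\[
\overline\psi:=\frac1\sigma\int_{-1}^1\psi\sqrt{2W}\,ds .
\]

\begin{pro}\label{p:static}
Let $u_i\in C^2(\Ob)$ satisfy the Neumann condition, $|u_i|\le1$, the bounds in \eqref{point} on $\Ob$, and $E_i+\cW_i\le\Lambda$. Suppose that $\mu_i=e_i\,dx\to\mu$. Then the following hold.
\begin{enumerate}
\item $\int|\xi_i|\,dx\to0$.
\item $\mu=\|V\|$, where $V$ has bounded first variation and $\sigma^{-1}V$ is integral.
\item For $\psi\in C([-1,1])$ and continuous $\varphi(x,\nn)$, even in $\nn$,
\[
\int\psi(u_i)\,\varphi(x,\nn_i)\,\e_i|\nabla u_i|^2dx\to\overline\psi\int\varphi\,dV .
\]
\item There is $h$, normal to $V$ and zero on $\partial\Omega$, with $\int|h|^2d\mu\le\liminf\cW_i$ and
\[
\int\e_if_i\langle\nabla u_i,Z\rangle\,dx\to-\int\langle h,Z\rangle\,d\mu
\]
for all continuous tangential $Z$. If $Z$ is $C^1$, the limit equals $\delta V(Z)$.
\end{enumerate}
\end{pro}

All these limits are determined by $\mu$, so we may pass to subsequences freely.

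\begin{lem}\label{l:tail}
For all small $\kappa>0$, uniformly in $i$,
\begin{equation}\label{tail}
\mu_i(\{|u_i|\ge1-\kappa\})\le C\kappa .
\end{equation}
Moreover $\int\xi_i^+dx\le C\e_i^{1/12}$.
\end{lem}

\begin{proof}
Let $\eta$ be piecewise linear on $[-1,1]$, with the values $0,\kappa,0,-\kappa,0$ at the nodes $-1,-1+\kappa,s_0,1-\kappa,1$. Then $\eta W'\ge0$ and $\eta'\ge-C\kappa$. For $|s|>1-\kappa$ we have $\eta'=1$ and $\eta W'\ge cW$. Hence \eqref{tail} follows from
\[
\int\e\eta'(u)|\nabla u|^2+\e^{-1}\eta(u)W'(u)\,dx=-\int\e f\eta(u)\,dx\le C\kappa .
\]
The set $\{|u|<1-\kappa\}$ has volume at most $C\e\kappa^{-2}$. Thus \eqref{point} and \eqref{tail} give $\int\xi^+dx\le C\e^{1/4}\kappa^{-2}+C\kappa$, and we take $\kappa=\e^{1/12}$.
\end{proof}

The tensor $S_i:=e_iI-\e_i\nabla u_i\otimes\nabla u_i$ satisfies $S_i\le e_iI$, ${\rm tr}\,S_i=(n-1)e_i-\xi_i$ and $\dv S_i=-\e_if_i\nabla u_i$. By the Neumann condition, for every $Z\in C^1(\Ob;\R^n)$,
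\begin{equation}\label{stress}
\int S_i\cdot\nabla Z\,dx=\int\e_if_i\langle\nabla u_i,Z\rangle\,dx+\int_{\partial\Omega}e_i\langle Z,\nu\rangle\,d\cH^{n-1}.
\end{equation}
Choosing $Z=\nu$ on $\partial\Omega$ shows that $\int_{\partial\Omega}e_i\,d\cH^{n-1}\le C$. Hence the measures
\[
\lambda_i:=\big(\e_i|f_i||\nabla u_i|+\e_i^{-1/12}\xi_i^+\big)\mathcal L^n\lfloor_\Omega+e_i\cH^{n-1}\lfloor_{\partial\Omega}
\]
have bounded mass, and we may assume that $\lambda_i\to\lambda$.

\begin{lem}\label{l:density}
The lower $(n-1)$-density of $\mu$ is positive $\mu$-a.e., and $\int|\xi_i|\,dx\to0$.
\end{lem}

\begin{proof}
Fix $x\in\Ob$ and put $m_i(r):=\mu_i(\overline{B_r(x)})$. We insert in \eqref{stress} the field $Z(y)=\eta(|y-x|)(y-x)$, with $\eta$ nonincreasing and approaching the indicator of $[0,r]$. This gives, for a.e.\ $r$,
\begin{equation}\label{mono}
rm_i'(r)\ge(n-1)m_i(r)-\int_{B_r(x)\cap\Omega}\xi_i\,dy-r\lambda_i(\overline{B_r(x)}).
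\end{equation}
Given $\kappa$ and $N$, let $\Sigma_i$ be the set of $x\in\Ob$ such that $|u_i(x)|<1-\kappa$ and $\lambda_i(\overline{B_r(x)})\le Nm_i(r)$ for all $r>0$. By \eqref{tail} and the Besicovitch covering theorem,
\[
\mu_i(\Ob\setminus\Sigma_i)\le C(\kappa+N^{-1}).
\]
For $x\in\Sigma_i$, the gradient bound gives $m_i(\e_i)\ge c_\kappa\e_i^{n-1}$, while \eqref{mono} gives $rm_i'\ge(n-1-N\e_i^{1/12}-Nr)m_i$. Therefore
\[
m_i(r)\ge c_\kappa\exp\big(-N-N\e_i^{1/12}|\log\e_i|\big)\,r^{n-1}\quad\mbox{for }\e_i\le r\le1 .
\]
So the closed set
\[
\Sigma:=\{x:\mu(\overline{B_r(x)})\ge c_\kappa \exp(-N)r^{n-1}\mbox{ for all }r\le1\}
\]
contains every limit point of the sets $\Sigma_i$. It follows that $\mu(\Ob\setminus\Sigma)\le C(\kappa+N^{-1})$. Since $\kappa$ and $N$ are arbitrary, the first claim follows.

By Lemma \ref{l:tail} we may assume that $\xi_i\,dx\to-\vartheta\mu$ with $0\le\vartheta\le1$. Let $x$ be a Lebesgue point of $\vartheta$ at which the lower density is positive and $\lambda(\overline{B_r(x)})\le Cm(r)$, where $m(r):=\mu(\overline{B_r(x)})$. This holds $\mu$-a.e. If $\vartheta(x)>0$, the limit of \eqref{mono} gives $rm'\ge(n-1+\vartheta(x)/2)m$ for small $r$, in the sense of distributions. Then $m(r)\le Cr^{n-1+\vartheta(x)/2}$, contradicting the positivity of the density. Thus $\vartheta=0$ and $\int\xi_i\,dx\to0$. Together with Lemma \ref{l:tail}, this proves the second claim.
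\end{proof}

\begin{proof}[Proof of Proposition \ref{p:static}]
Part (1) has been proved. Define varifolds by $V_i(\varphi):=\int\varphi(x,\nn_i)\e_i|\nabla u_i|^2dx$, and let $V$ be a subsequential limit. Since $\e|\nabla u|^2=e+\xi$, we have $\|V\|=\mu$ and $\delta V(Z)=\lim\int S_i\cdot\nabla Z\,dx$. By \eqref{stress}, $|\delta V(Z)|\le\lambda(|Z|)$. Lemma \ref{l:density} and Allard's theorem show that $V$ is rectifiable.

\emph{Proof of (4).} For continuous $Z$,
\[
\Big|\int\e f\langle\nabla u,Z\rangle\,dx\Big|^2\le\cW_i\int\langle\nn,Z\rangle^2dV_i .
\]
Hence, along a subsequence realizing $\liminf\cW_i$, we have $-\e f\nabla u\,dx\to\tilde h\mu$, where $\tilde h$ is normal to $V$ and $\int|\tilde h|^2d\mu\le\liminf\cW_i$. At a point of $\partial\Omega$, an approximate tangent plane of $\mu$ lies in a half-space, so it is tangent to $\partial\Omega$. Thus $\tilde h$ is parallel to $\nu$ on $\partial\Omega$, and $h:=1_\Omega\tilde h$ has the stated properties by \eqref{stress}. As $h$ is determined by $V$, the whole sequence converges.

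\emph{Proof of (3).} Suppose first that $\psi\in C_c^\infty(-1,1)$ and $\overline\psi=0$. Then $\zeta:=(2W)^{-1/2}\int_{-1}^s\psi\sqrt{2W}$ belongs to $C_c^\infty(-1,1)$ and satisfies $\zeta'+W'\zeta/(2W)=\psi$. For $\phi\in C^1(\Ob)$,
\[
\int\phi\big(\e\zeta'(u)|\nabla u|^2+\e^{-1}W'(u)\zeta(u)\big)dx=-\int\e\zeta(u)\big(\phi f+\langle\nabla\phi,\nabla u\rangle\big)dx\to0 .
\]
By (1), this says that $\psi(u_i)\|V_i\|\to0$.

For a general smooth $\psi$, apply this to $(\psi-c)\eta$. Here $\eta\in C_c^\infty((-1,1);[0,1])$ equals $1$ on $[-1+\kappa,1-\kappa]$, and $c=\overline{\psi\eta}/\overline\eta$. Letting $\kappa\to0$ and using \eqref{tail}, we get $\psi(u_i)\|V_i\|\to\overline\psi\mu$. This extends to continuous $\psi$ by approximation. Finally, any limit of $\psi(u_i)V_i$ is absolutely continuous with respect to the rectifiable varifold $V$ and projects to $\overline\psi\mu$. It therefore equals $\overline\psi V$.

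\emph{Proof of integrality.} We slice in the normal direction, as Pigati and Stern \cite{PS} do in codimension two. Take a point at which $\mu$ has an approximate tangent plane with density $\theta>0$, the normal is approximately continuous, and $\lambda$ has finite upper $(n-1)$-density. Almost every point is of this kind. Choose coordinates $(y,z)\in\R^{n-1}\times\R$ centered there, with tangent plane $\{z=0\}$. Extend all densities by zero outside $\Omega$.

Let $C_r:=\{|y|<r,\ |z|<r\}$, and let $\eta\in C_c^\infty((-1,1);[0,1])$ equal $1$ on $[-1/2,1/2]$. Fix a small $\kappa$. By (1) and (3), we can let $r=r_i\to0$ so slowly that $\e_i/r\to0$ and
\begin{gather}
r^{1-n}\int_{C_r}|\xi_i|+\e_i|\nabla_yu_i|^2+e_i1_{\{|z|\ge r/2\}}\;dx+r^{2-n}\lambda_i(\overline{C_r})\to0,\label{slow1}\\
\limsup_i\,r^{1-n}\int_{C_r}e_i1_{\{|u_i|\ge1-\kappa\}}\,dx\le C\theta\kappa .\label{slow2}
\end{gather}
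We can also arrange that $\theta_i(y):=\int\eta(z/r)e_i(ry,z)\,dz$ converges weakly to $\theta$ on the unit ball $B\subset\R^{n-1}$.

Test \eqref{stress} with $\varphi(y/r)\eta(z/r)$ times a horizontal coordinate vector. By \eqref{slow1},
\[
\nabla\theta_i=\dv G_i+H_i\quad\mbox{in }B,\qquad G_i(y):=\int\eta(z/r)\,\e_i(\nabla_yu_i\otimes\nabla_yu_i)(ry,z)\,dz ,
\]
where $G_i\to0$ in $L^1$ and the measures $H_i$ have mass tending to zero.

This forces $\theta_i\to\theta$ locally in measure, by Allard's strong constancy argument \cite{A2}, which we recall. For $\varphi\in C_c^\infty(B)$ we have $\nabla(\varphi\theta_i)=\dv(\varphi G_i)+H_i'$, where the $H_i'$ have bounded mass. If $\Gamma$ is the fundamental solution of the Laplacian, then
\[
\varphi\theta_i=\nabla\Gamma*\dv(\varphi G_i)+\nabla\Gamma*H_i' .
\]
The first term tends to zero in distributions, and also in measure by the weak $(1,1)$ Calder\'on-Zygmund estimate. The second is precompact in $L^1_{\rm loc}$, so it converges to $\varphi\theta$.

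By Chebyshev's inequality we can now choose $|y_i|<1/2$ such that, on $I_i:=\{z:|z|<r,\ (ry_i,z)\in\Omega\}$,
\begin{gather*}
\int_{I_i}e_i\,dz\to\theta,\qquad\limsup_i\int_{I_i}e_i1_{\{|u_i|\ge1-\kappa\}}\,dz\le C\theta\kappa,\\
\int_{I_i}|\xi_i|+\e_i|\nabla_yu_i|^2+e_i1_{\{|z|\ge r/2\}}\;dz\to0 .
\end{gather*}
For large $i$, $I_i$ is an interval of length at least $r/2$. On it, $Q:=\e^2(\partial_zu)^2/2-W(u)$ satisfies $\e^{-1}\int|Q|\,dz\to0$, and $|\partial_zQ|\le C/\e$ by \eqref{point}. Hence $Q\to0$ uniformly, and $\e|\partial_zu|\ge c_\kappa>0$ wherever $|u|\le1-\kappa$.

Neither end of $I_i$ lies in $\{|u|\le1-\kappa\}$. At an end with $|z|=r$, this would place a definite amount of energy in $\{|z|\ge r/2\}$. At an end on $\partial\Omega$, the Neumann condition gives $\e|\partial_zu|\le Cr$.

Therefore $I_i\cap\{|u|<1-\kappa\}$ consists of $N_i$ intervals, on each of which $u$ passes monotonically between $-1+\kappa$ and $1-\kappa$. Since $\int_{I_i}\big|e-|\partial_z\Psi(u)|\big|\,dz\to0$, we obtain
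\[
\limsup_i\big|\theta-N_i\big(\Psi(1-\kappa)-\Psi(-1+\kappa)\big)\big|\le C\theta\kappa .
\]
Letting $\kappa\to0$ gives $\theta\in\sigma\mathbb N$.
\end{proof}

\section{Construction of the limit}\label{s:lim}

Let $\{\phi_l\}\subset C^\infty(\Ob)$ be countable and dense in $C(\Ob)$, with $\phi_1=1$. Passing to a subsequence, we assume that $\mu_i^0$ converges. Define
\[
\D_i:=\e_if_i^2\,dxdt,\qquad M_{i,l}(t):=\mu_i^t(\phi_l)+\D_i(\phi_l1_{[0,t)}).
\]
By \eqref{energy}--\eqref{moment}, $\E|M_{i,l}(t)-M_{i,l}(t')|^4\le C_l|t-t'|^2$. We also have
\begin{equation}\label{psi}
|\nabla\Psi(u_i)|\le e_i,\qquad\partial_t\Psi(v_i)=\big(\sqrt{2W(u_i)}\,f_i\big)\circ\Phi_t .
\end{equation}
Thus $\Psi(v_i)$ is bounded in $L^\infty_tBV\cap C_t^{1/2}L^1$ in terms of $\K$, $\sup_tE_i$ and $\int\cW_i\,dt$. Consequently the laws of
\[
\big(\beta,\ \Phi,\ \K,\ \D_i,\ (M_{i,l})_l,\ \Psi(v_i)\big)
\]
are tight in the Polish space
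\[
C([0,T])^{\mathbb N}\times C([0,T];C^2)\times\R\times\mathcal M_+(\Ob\times[0,T])\times C([0,T])^{\mathbb N}\times C([0,T];L^1).
\]

By Skorokhod's theorem, a subsequence has copies on a new probability space that converge almost surely. All entries are Borel functions of the first one. So the copies are the corresponding objects for the solution $u_i$ driven by a copy $\beta_i$ of the noise, with flow $\Phi_i$ and constant $\K_i$. We denote the limits of $\beta_i,\Phi_i,\D_i,M_{i,l}$ by $\beta,\Phi,\D,M_l$. Since $E_i\le M_{i,1}$, almost surely
\begin{equation}\label{path}
\sup_i\Big(\K_i+\sup_tE_i(t)+\int_0^T\cW_i\,dt\Big)<\infty .
\end{equation}
From now on, $C$ may denote an a.s.\ finite random constant that is independent of $i$ and $t$.

The convergence of $\Psi(v_i)$ and $\Phi_i$ gives $\Psi(u_i)\to\sigma\chi$ in $C([0,T];L^1)$ for some $\chi$. This limit takes only the values $0$ and $1$, because $\int W(u_i)\,dx\le C\e_i$. Hence $u_i\to2\chi-1$ in the same space.

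At $t=0$, and at every $t$ with $\D(\Ob\times\{t\})=0$, the measures $\mu_i^t$ converge to a measure $\mu^t$ with
\[
\mu^t(\phi_l)=M_l(t)-\D(\phi_l1_{[0,t)}).
\]
The same formula defines $\mu^t$ at the remaining, countably many, times as a left limit. By \eqref{psi}, lower semicontinuity and left continuity, $\sigma|\nabla\chi^t|\le\mu^t$ for all $t$.

Let $(\mathcal F_t)$ be the usual augmentation of the filtration generated by $(\beta,\mu,\chi)$. By left continuity, the history up to time $t$ is generated by the values of $\beta$ and $\chi$ and by the time averages of $\mu(\phi_l)$ over subintervals of $[0,t]$. These are a.s.\ limits of variables that are independent of the increments of $\beta_i$ after $t$. Hence the $\beta^k$ are independent $(\mathcal F_t)$-Brownian motions.

\begin{lem}\label{l:conv}
Almost surely, assertion (3) of Theorem \ref{main1} holds, $\int_0^T\int|h^t|^2d\mu^tdt\le\D(\Ob\times[0,T])$, and
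\begin{align}
\int|\xi_i|\,dx&\to0&&\mbox{in }L^m(0,T),\label{c1}\\
\int\psi(u_i)\varphi(x,t,\nn_i)\,\e_i|\nabla u_i|^2dx&\to\overline\psi\int\varphi\,dV^t&&\mbox{in }L^m(0,T),\label{c2}\\
\int\e_if_i\langle\nabla u_i,Z\rangle\,dx&\to-\int\langle h^t,Z\rangle\,d\mu^t&&\mbox{in }L^1(0,T).\label{c3}
\end{align}
These limits hold simultaneously for all $m<\infty$ and all continuous $\psi$, $\varphi(x,t,\nn)$ and $Z(x,t)$, with $\varphi$ even in $\nn$ and $Z$ tangential.
\end{lem}

\begin{proof}
Fix a sample for which \eqref{path} and the convergences above hold. Let $t>0$ be a time at which $\mu_i^t\to\mu^t$. By Proposition \ref{p:dis}, Proposition \ref{p:static} applies to any subsequence along which $\cW_i(t)$ is bounded. By Fatou's lemma such a subsequence exists for a.e.\ $t$. This gives the first two claims.

Let $R_i(t)$ be the difference of the two sides in one of \eqref{c1}--\eqref{c3}. For each $N$, we have $R_i1_{\{\cW_i\le N\}}\to0$ a.e., while $\mathcal L^1(\{\cW_i>N\})\le C/N$. So $R_i\to0$ in measure. The $R_i$ are bounded in $L^\infty(0,T)$ in the first two cases and in $L^2(0,T)$ in the third, which finishes the proof.
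\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Only the moment bound remains. It follows from \eqref{moment}, Lemma \ref{l:conv} and Fatou's lemma.
\end{proof}

The tangent planes of $V^t$ are obtained from $\mu^t$ by countably many limit operations. Since $\mu^t$ is predictable, so is $\delta_k^jV^t(\phi)$; we set it equal to zero when $\mu^t$ is not rectifiable.

We shall use the following fact \cite[Lemma 2.1]{DGT}. Let $Y_i$ and $Y$ be predictable for the filtration of $\beta_i$ and for $(\mathcal F_t)$ respectively, and suppose that $Y_i\to Y$ in $L^2(0,T;\ell^2)$ in probability. Then
\begin{equation}\label{dgt}
\sum_k\int_0^\cdot Y_i^k\,d\beta_i^k\to\sum_k\int_0^\cdot Y^k\,d\beta^k\quad\mbox{in }L^2(0,T),\mbox{ in probability.}
\end{equation}

\section{Lower bound for the dissipation}\label{s:fd}

Inside the layer, $\e f$ behaves like an Ornstein-Uhlenbeck process on the time scale $\e^2$. We do not need to prove this. It suffices to compute the correlation of $f$ with scalar Ornstein-Uhlenbeck processes and then to argue by duality.

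Let $q$ solve $q'=\sqrt{2W(q)}$ on $\R$ with $q(0)=0$. We identify a function $\zeta$ on $(-1,1)$ with $\zeta\circ q$. The scalar product of $L^2(\R)$ and the operator $L:=-\partial_z^2+W''(q)$ then become
\[
(\zeta_1,\zeta_2)=\int_{-1}^1\frac{\zeta_1\zeta_2}{\sqrt{2W}}\,ds,\qquad L\zeta=-2W\zeta''-W'\zeta'+W''\zeta .
\]
The operator $L$ is essentially self-adjoint on $C_c^\infty$. Since $Lq'=0$ and $q'>0$, it is nonnegative and its kernel is spanned by $q'$. Put
\[
\mathcal C:=\{\zeta\in C_c^\infty(-1,1):(\zeta,q')=0\},\qquad\psi_*:=-2q''=L(zq').
\]
The condition $(\zeta,q')=0$ means $\int_{-1}^1\zeta\,ds=0$, so every $\zeta\in\mathcal C$ has a primitive $\mathcal Z\in C_c^\infty(-1,1)$. Integration by parts gives
\begin{equation}\label{psistar}
(\psi_*,q')=0,\qquad(\psi_*,zq')=\sigma,\qquad(\psi_*,\zeta)=2\sigma\,\overline{\zeta'} .
\end{equation}

\begin{lem}\label{l:spec}
There are finite families $\zeta_1,\dots,\zeta_J\in\mathcal C$ for which the two numbers
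\[
I_1:=\sum_j(\psi_*,\zeta_j),\qquad I_2:=\sum_{j,l}\frac{(\psi_j,\psi_l)}{j+l},\qquad\mbox{where }\psi_j:=(L+j)\zeta_j\in\mathcal C,
\]
are both arbitrarily close to $\sigma/2$.
\end{lem}

\begin{proof}
Let $\Theta_*(\tau):=\exp(-\tau L)\psi_*$. Then $\|\Theta_*(\tau)\|^2=-\frac12\frac{d}{d\tau}(\Theta_*(2\tau),zq')$, and $\Theta_*(\tau)\to0$ as $\tau\to\infty$ because $\psi_*\perp\ker L$. By \eqref{psistar}, $\int_0^\infty\|\Theta_*\|^2d\tau=\sigma/2$.

For $\Theta(\tau):=\sum_j\exp(-j\tau)\psi_j$ we have
\[
I_1=\int_0^\infty(\Theta_*,\Theta)\,d\tau,\qquad I_2=\int_0^\infty\|\Theta\|^2d\tau .
\]
The space $(L+j)C_c^\infty$ is dense in $L^2(\R)$. So its intersection with the hyperplane $(q')^\perp$, which is $(L+j)\mathcal C$, is dense in that hyperplane. The functions $\exp(-j\tau)$, $j\in\mathbb N$, span a dense subspace of $L^2(0,\infty)$. Hence $\Theta$ can be taken arbitrarily close to $\Theta_*$ in $L^2(0,\infty;L^2(\R))$.
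\end{proof}

For $j,k\in\mathbb N$, let $b_{jk}$, which also depends on $i$, solve
\[
db_{jk}=-j\e_i^{-2}b_{jk}\,dt+\e_i^{-1}d\beta_i^k,\qquad b_{jk}(0)=0 .
\]

\begin{lem}\label{l:ou}
We have $\sup_{i,t}\E b_{jk}(t)^4<\infty$ and $\sup_t\e_i|b_{jk}|\to0$ in probability. If $m_i\to m$ in $L^2(0,T)$ a.s., then
\[
\int_0^Tm_i\,b_{jk}b_{lk'}\,dt\to\frac{\delta_{kk'}}{j+l}\int_0^Tm\,dt\quad\mbox{in probability.}
\]
\end{lem}

\begin{proof}
The variable $b_{jk}(t)$ is a centered Gaussian with variance at most $1/(2j)$. Moreover
\[
\e b_{jk}(t)=\beta_i^k(t)-j\e^{-2}\int_0^t\exp\big(-j(t-t')/\e^2\big)\beta_i^k(t')\,dt' ,
\]
which tends to zero uniformly because $\beta^k_i\to\beta^k$ uniformly and $\beta^k$ is continuous. By It\^o's formula,
\[
(j+l)\int_0^tb_{jk}b_{lk'}\,dt'-\delta_{kk'}t=-\e^2b_{jk}b_{lk'}(t)+\e\int_0^tb_{jk}\,d\beta_i^{k'}+\e\int_0^tb_{lk'}\,d\beta_i^k ,
\]
and the right-hand side tends to zero in probability. This proves the last claim when $m_i=m$ is a step function with fixed nodes and random values. The general case follows by approximation, since $\|b_{jk}b_{lk'}\|_{L^2(0,T)}$ is bounded in probability.
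\end{proof}

\begin{lem}\label{l:cor}
For deterministic $\alpha\in C_c^\infty(\Omega\times(0,T))$ and $\zeta\in\mathcal C$,
\[
\int_0^Tb_{jk}\int\alpha f_i\,\big((L+j)\zeta\big)(u_i)\,dxdt\to\frac{(\psi_*,\zeta)}\sigma\int_0^T\!\!\int\alpha\,a_k\,dV^tdt\quad\mbox{in probability.}
\]
\end{lem}

\begin{proof}
Write $b=b_{jk}$ and define
\[
F:=\alpha\big(\e^2\zeta'(s)|p|^2+W'(s)\zeta(s)\big),\qquad G[\alpha]:=\int F(x,t,u,\nabla u)\,dx .
\]
We apply It\^o's formula to $bG[\alpha]$, which vanishes at $t=0$ and $t=T$. First we examine the terms that will appear.

Integration by parts gives
\[
G[\alpha]=-\e^2\int\alpha f\zeta(u)\,dx+\e^2\int\Delta\alpha\,\mathcal Z(u)\,dx .
\]
Since $\zeta^2+|\mathcal Z|\le CW$ on $[-1,1]$, it follows that
\begin{equation}\label{g1}
\e^{-2}G[\alpha]=-\int\alpha f\zeta(u)\,dx+O(\e),\qquad|G[\alpha]|\le C\e^2\big(1+\sqrt{\cW}\big).
\end{equation}
Next, using $\e^2\Delta u=W'(u)+\e^2f$ and $\e^2|\nabla u|^2=2W(u)+2\e\xi$, we find
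\begin{equation}\label{g2}
\int f\,\partial_sF+\langle\nabla f,\nabla_pF\rangle\,dx=\int\alpha f\,(L\zeta)(u)\,dx+R,
\end{equation}
where
\[
R:=-2\int f\big(\e\alpha\xi\zeta''(u)+\e^2\alpha f\zeta'(u)+\e^2\zeta'(u)\langle\nabla\alpha,\nabla u\rangle\big)dx .
\]
For large $i$, \eqref{point} gives $\e|\xi|\le C$ on the support of $\alpha$. Hence
\[
|R|\le C\Big(\cW\int|\xi|\,dx\Big)^{1/2}+C\e(1+\cW),
\]
and therefore
\[
\int_0^T|bR|\,dt\le C\|b\|_{L^4(0,T)}\Big\|\int|\xi|\,dx\Big\|_{L^2(0,T)}^{1/2}+C\sup_t\e|b| .
\]
This tends to zero in probability by \eqref{c1} and Lemma \ref{l:ou}.

We have $|F|\le C\e e$, and in the same way
\begin{equation}\label{g3}
\int|\partial_tF|+\sum_l|\A_l^2F|\;dx\le C\e,\qquad\sum_l\Big(\int\A_lF\,dx\Big)^2\le C\e^2 .
\end{equation}
Finally, by \eqref{g1}, \eqref{c2} and \eqref{psistar},
\begin{equation}\label{g4}
\begin{aligned}
\frac1\e\int\A_kF\,dx&=\frac1\e G[\dv(\alpha X_k)]-2\int\alpha\,\zeta'(u)\,a_k(x,\nn_i)\,\e|\nabla u|^2dx\\
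&\to-\frac{(\psi_*,\zeta)}\sigma\int\alpha\,a_k\,dV^t\quad\mbox{in }L^1(0,T).
\end{aligned}
\end{equation}

Lemma \ref{l:ito} and the product rule now give
\begin{align*}
0={}&\int_0^Tb\Big(\int\alpha f\,(L\zeta)(u)\,dx-j\e^{-2}G[\alpha]+R+O(\e)\Big)dt+\int_0^T\frac1\e\int\A_kF\,dx\,dt\\
&+\sum_l\int_0^Tb\int\A_lF\,dx\,d\beta_i^l+\int_0^T\e^{-1}G[\alpha]\,d\beta_i^k .
\end{align*}
The second term on the right is the covariation of $b$ and $G[\alpha]$. By \eqref{g1} and \eqref{g3}, the two stochastic integrals have quadratic variation at most $C\e^2\int_0^T(1+b^2+\cW)\,dt$. So they tend to zero in probability. Inserting \eqref{g1} and \eqref{g4} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The convergence $\D_i\to\D$ holds by construction. Fix deterministic smooth functions $\phi\ge0$ on $\Ob\times[0,T]$, and $\alpha_1,\dots,\alpha_m$ and a vector field $Z$ with compact support in $\Omega\times(0,T)$. With a family as in Lemma \ref{l:spec}, set
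\[
Y:=\frac1\e\sum_{k\le m}\sum_{j\le J}\alpha_k\,b_{jk}\,\psi_j(u).
\]
We integrate the inequality
\[
\e f^2\ge2\e f\big(Y-\langle Z,\nabla u\rangle\big)-\e\big(Y-\langle Z,\nabla u\rangle\big)^2
\]
against $\phi\,dxdt$ and compute the limits in probability of the terms on the right.

By Lemma \ref{l:cor}, \eqref{c3} and \eqref{c2},
\begin{gather*}
\iint\phi\,\e fY\to\frac{I_1}\sigma\sum_{k\le m}\iint\phi\,\alpha_ka_k\,dV^tdt,\\
\iint\phi\,\e f\langle Z,\nabla u\rangle\to-\iint\phi\langle h^t,Z\rangle\,d\mu^tdt,\qquad
\iint\phi\,\e\langle Z,\nabla u\rangle^2\to\iint\phi\langle Z,\nn\rangle^2dV^tdt .
\end{gather*}
Let $\mathcal Z_j$ be the compactly supported primitive of $\psi_j$. The mixed term satisfies
\[
\iint\phi\,\e Y\langle Z,\nabla u\rangle=-\sum_{j,k}\int_0^Tb_{jk}\int\dv(\phi\alpha_kZ)\,\mathcal Z_j(u)\,dxdt\to0 ,
\]
because $\int|\mathcal Z_j(u)|\,dx\le C\e$. For the last term, we use \eqref{c1} and apply \eqref{c2} with $\psi=\psi_j\psi_l/(2W)$. This gives
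\[
\int\phi\,\alpha_k\alpha_{k'}\frac{\psi_j(u)\psi_l(u)}\e\,dx\to\frac{(\psi_j,\psi_l)}\sigma\mu^t(\phi\alpha_k\alpha_{k'})\quad\mbox{in }L^2(0,T).
\]
By Lemma \ref{l:ou}, it follows that
\[
\iint\phi\,\e Y^2\to\frac{I_2}\sigma\sum_{k\le m}\iint\phi\,\alpha_k^2\,d\mu^tdt .
\]

We add these limits and then let $I_1,I_2\to\sigma/2$. Almost surely,
\[
\D(\phi)\ge\iint\phi\Big(2\langle h^t,Z\rangle-|Z|^2+\sum_{k\le m}\Big(\alpha_ka_k-\frac{\alpha_k^2}2\Big)\Big)dV^tdt .
\]
By separability, this holds on one event of full probability for all $\phi$, $Z$, $m$ and $\alpha_k$. On that event we let $Z\to h^t$ and $\alpha_k\to a_k$ in $L^2(d\mu^tdt)$, which is possible since $h^t$ and $a_k$ vanish on $\partial\Omega$. Finally we let $m\to\infty$.
\end{proof}

\section{Proof of the law of motion}\label{s:proof}

\begin{proof}[Proof of (A1) in Theorem \ref{main2}]
For $j=1,2$, the function $\A_k^j(\phi|p|^2)$ is a quadratic form in $p$, and $\A_k^j\phi$ does not depend on $p$. Since $W(u)/\e=\e|\nabla u|^2/2-\xi$, we have
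\[
\int\A_k^j(\phi e)\,dx=\int\A_k^j\Big(\phi\frac{|p|^2+1}2\Big)(x,\nn_i)\,\e|\nabla u|^2dx-\int\xi\,\A_k^j\phi\,dx .
\]
By \eqref{c1}, \eqref{c2}, \eqref{var} and \eqref{le}, almost surely in $L^2(0,T)$,
\[
\int\A_k(\phi e)\,dx\to\delta_k^1V^t(\phi),\qquad\int\A_k^2(\phi e)\,dx\to\delta_k^2V^t(\phi)+\int\phi\,a_k^2\,dV^t .
\]
By \eqref{abound} and (X), the first convergence holds in $L^2(0,T;\ell^2)$, and the second may be summed over $k$. Since $\nabla\phi$ is tangential, \eqref{c3} and \eqref{dgt} allow us to pass to the limit in \eqref{energy}. Almost surely, for a.e.\ $t_2$,
\begin{align*}
\mu^t(\phi)\Big|_{t=0}^{t_2}={}&-\D(\phi1_{[0,t_2)})+\int_0^{t_2}\!\!\int\frac\phi2\sum_ka_k^2+\langle\nabla\phi,h^t\rangle+\partial_t\phi\;dV^tdt\\
&+\sum_k\int_0^{t_2}\delta_k^1V^t(\phi)\,d\beta^k+\frac12\sum_k\int_0^{t_2}\delta_k^2V^t(\phi)\,dt .
\end{align*}
Both sides are left-continuous, so the identity holds for every $t_2$. We subtract the identity at $t_1$ and apply Theorem \ref{main3} on $[t_1,t_2)$. The terms containing $a_k^2$ cancel, and \eqref{brakke} follows.
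\end{proof}

For (A2) we use coordinates moving with the medium. On $U:=\Omega\times(0,T)$ define
\[
\tilde\chi(y,t):=\chi^t(\Phi_t(y)),\qquad\tilde h(y,t):=\nabla\Phi_t(y)^{-1}h^t(\Phi_t(y)),\qquad\tilde\mu(\eta):=\int_0^T\mu^t(\hat\eta)\,dt .
\]
Without noise, the next lemma is proved by a blow-up argument; see \cite{MR,ST,Ta}. Here the test functions must be adapted, so we construct them from the past of the phase.

\begin{lem}\label{l:phase}
Almost surely, $\tilde\chi\in BV(U)$ and $\partial_t\tilde\chi=-\langle\tilde h,\nabla\tilde\chi\rangle$ as measures on $U$.
\end{lem}

\begin{proof}
We have $\Psi(v_i)\to\sigma\tilde\chi$ in $L^1(U)$. By \eqref{psi}, \eqref{path} and the Cauchy-Schwarz inequality, $\tilde\chi\in BV(U)$ and its space-time gradient satisfies
\[
|D\tilde\chi|(|\eta|)\le C\tilde\mu(\eta^2)^{1/2}\quad\mbox{for }\eta\in C_c(U).
\]
In particular $|D\tilde\chi|\ll\tilde\mu$.

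Let $\Sigma$ be the reduced boundary of $\{\tilde\chi=1\}$ and $\mathbf N=(N_y,N_t)$ its inner normal, so that $D\tilde\chi=\mathbf N\,\cH^n\lfloor_\Sigma$. By the theorems of De Giorgi and Federer \cite[Section 3.5]{AFP}, the blow-up of $\{\tilde\chi=1\}$ at each point of $\Sigma$ is a half-space. At $\cH^n$-a.e.\ other point, the set has density $0$ or $1$.

Almost every time slice of $\tilde\mu$ is absolutely continuous with respect to $\cH^{n-1}$. By the coarea inequality, $\tilde\mu$ therefore vanishes on $\cH^n$-null sets. By the coarea formula on $\Sigma$, it also vanishes on $\Sigma\cap\{N_y=0\}$.

Choose a smooth $\rho\ge0$ on $\R^{n+1}$ that is positive exactly on $\{|y|^2+t^2<1,\ t>0\}$, and put $\rho_\delta:=\delta^{-n-1}\rho(\cdot/\delta)$. For deterministic $\varphi\in C_c^\infty(U)$ and small $\delta$, define
\[
\eta_i:=\delta\sigma^{-1}\varphi\cdot\big(\Psi(v_i)*\rho_\delta\big),\qquad\eta:=\delta\varphi\cdot(\tilde\chi*\rho_\delta).
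\]
The field $\eta_i$ is adapted to $\beta_i$, because the convolution involves only earlier times. It is bounded by $\delta\|\rho\|_{L^1}\sup|\varphi|$, and $\eta_i\to\eta$ in $C^1$ almost surely.

We apply Lemma \ref{l:ito} with $F=e$ and the weight $\eta_i$, and integrate by parts as in \eqref{energy}. Every term that contains no derivative of $\eta_i$ has expected size $O(\delta)$, by \eqref{abound} and \eqref{moment}. Thus
\[
\E\Big|\int_0^T\!\!\int\widehat{\partial_t\eta_i}\,e_i-\e_if_i\langle\nabla u_i,\nabla\hat\eta_i\rangle\;dxdt\Big|\le c\,\delta ,
\]
where the hat refers to $\Phi_i$, and $c$ is deterministic and independent of $i$ and $\delta$. By \eqref{c3} and Fatou's lemma,
\begin{equation}\label{small}
\E\Big|\int_U\partial_t\eta+\langle\tilde h,\nabla\eta\rangle\;d\tilde\mu\Big|\le c\,\delta .
\end{equation}

The functions $\delta D(\tilde\chi*\rho_\delta)$ are uniformly bounded. As $\delta\to0$, they tend to $0$ at points of density $0$ or $1$. On $\Sigma$ they tend to $\omega(\mathbf N)\mathbf N$, where $\omega(\mathbf N):=\int_{\mathbf N^\perp}\rho\,d\cH^n$ is positive whenever $N_y\ne0$. Dominated convergence, Fatou's lemma and \eqref{small} give
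\[
\int_\Sigma\varphi\,\omega(\mathbf N)\big(N_t+\langle\tilde h,N_y\rangle\big)\,d\tilde\mu=0\quad\mbox{a.s.}
\]
Using a countable dense set of $\varphi$, we conclude that $N_t+\langle\tilde h,N_y\rangle=0$ holds $\tilde\mu$-a.e.\ on $\Sigma$. Hence it holds $|D\tilde\chi|$-a.e., which is the claim.
\end{proof}

\begin{proof}[Proof of (A2) in Theorem \ref{main2}]
Assume first that $\varphi\in C_c^\infty(\Omega)$. Lemma \ref{l:ito} with $F=\varphi\Psi(s)$ gives
\[
d\int\varphi\Psi(u_i)\,dx=\int\varphi\sqrt{2W(u_i)}\,f_i+\frac12\sum_k\Psi(u_i)\A_k^2\varphi\;dx\,dt+\sum_k\int\Psi(u_i)\A_k\varphi\,dx\,d\beta_i^k ,
\]
where $\A_k\varphi=\dv(\varphi X_k)$. Since $\Psi(u_i)\to\sigma\chi$ in $C([0,T];L^1)$ and \eqref{dgt} holds, all terms except the first on the right converge to $\sigma$ times their counterparts in \eqref{phase}.

By \eqref{psi}, the remaining term is
\[
\int_{t_1}^{t_2}\!\!\int(\varphi\circ\Phi_{i,t})\det\nabla\Phi_{i,t}\;\partial_t\Psi(v_i)\,dydt .
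\]
The functions $\partial_t\Psi(v_i)$ are bounded in $L^2(0,T;L^1)$ and converge to $\sigma\partial_t\tilde\chi$ as measures on $U$. By Lemma \ref{l:phase} and the change of variables $x=\Phi_t(y)$, this term converges to
\[
-\sigma\int_{t_1}^{t_2}\!\!\int_\Omega\varphi\,\langle h^t,d\nabla\chi^t\rangle\,dt .
\]
This proves \eqref{phase} for a.e.\ $t_1,t_2$, and then for all $t_1,t_2$ by continuity.

For $\varphi\in C^\infty(\Ob)$, we multiply by cut-off functions that increase to $1$ in $\Omega$ and equal $1$ near the supports of the $X_k$. The last two terms of \eqref{phase} are unchanged. The others converge by dominated convergence, since $\sigma|\nabla\chi^t|\le\mu^t$ and $h\in L^2(d\mu^tdt)$.
\end{proof}

\end{document}
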